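# Predicting State Properties from a Short Quench of a Single Hamiltonian

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Hamiltonian shadow protocol of Liu, Hao, and Hu evolves an $n$-qubit state under one fixed Hamiltonian for a random time and measures it in the computational basis. It needs exponentially long evolution, and its sample complexity is expressed through a norm for which no general bound is given. We remove both drawbacks for generic dense Hamiltonians, such as a single draw from the Gaussian unitary ensemble. For every state, any $M$ observables with $\mathrm{Tr}\,O^2\le B$ can be predicted to accuracy $\epsilon$ from $\mathcal O(B\log M/\epsilon^2)$ copies, as with random Clifford measurements. The evolution time is $\mathcal O(B/\epsilon^2)$ in units of the inverse bandwidth, independently of $n$, provided $B/\epsilon^2\le c\,2^{n/8}$. We prove a matching lower bound on the time for every Hamiltonian. On the same generic Hamiltonians, the original estimator has exponentially large worst-case variance even at infinite time. Real Hamiltonians, and local Hamiltonians with an extensive diagonal part, admit no such guarantee.

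**Introduction.** Classical shadows predict $M$ observables with $\mathrm{Tr}\,O^2\le B$ from $\mathcal O(B\log M/\epsilon^2)$ copies of a state, which is optimal for fixed single-copy measurements [1]. They use random Clifford circuits, which analog simulators usually cannot run. Proposed substitutes use many different Hamiltonians [2] or ancillary systems [3]. Liu, Hao, and Hu [4] showed that neither is necessary: one Hamiltonian and a random evolution time give an unbiased estimator of the state. Repeated use of one random unitary had earlier been studied for tomography [5].

The guarantee of Ref. [4] assumes that the evolution randomizes all $d=2^n$ eigenphases. It is stated through a Hamiltonian shadow norm, whose comparison with Clifford shadows rests on an approximation, numerics, and special cases. Later results suggest that an exponential cost is unavoidable. Cui *et al.* [6] proved that evolution under a single Hamiltonian cannot form a unitary design in subexponential time. Yang, Chen, and Zhu [7] proved that worst-case optimal shadow estimation with the canonical unbiased estimator needs $\Theta(d^2)$ measurement bases, however they are generated.

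In this work, we show that the exponential cost disappears once a bias below the target accuracy is allowed. A single generic Hamiltonian then reaches the Clifford rate with $\mathcal O(B/\epsilon^2)$ bases and a proportional evolution time, and both are optimal. The guarantee holds for all states and observables at once, including those that depend on the Hamiltonian.

Few bases are known to suffice for pure-state tomography, for example independent Haar bases [8] or independent Clifford bases [9]. We borrow the $\ell_1$ restricted isometry property [10] and the null space property [11] from compressed sensing. The new difficulty is that our bases all come from one Hamiltonian and are strongly dependent. We handle it by combining Gaussian smoothing, as in PAC-Bayesian arguments [12], with the coupling method of Marton and Talagrand [13].

**Short-time Hamiltonian shadow.** A toy model gives the intuition. Let $H$ have $L$ equally spaced levels, each with degeneracy $d/L$. A state inside one level does not move, but it has only $d/L$ amplitudes, and one basis supplies $d$ probabilities. A state spread over all levels has $d$ amplitudes, and $L$ evolution times supply $Ld$ probabilities. In both cases there are $L$ data per amplitude. One may therefore hope to resolve operators of rank proportional to $L$ without resolving individual eigenstates.

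In general, write $H=V\,\mathrm{diag}(E_1,\dots,E_d)\,V^\dagger$, with the spectrum in an interval of length $W$. Cut this interval into $L$ equal windows. We call the spectrum *$(L,\kappa)$-spread* if each window holds at most $\kappa d/L$ levels, counted with multiplicity. Degeneracies and resonances are allowed.

In each round, we draw $k$ uniformly from $\{0,\dots,L-1\}$, evolve $\rho$ for the time $t_k$, and record the computational basis outcome $b$. Its probability given $k$ is $\mathrm{Tr}(\sigma_{k,b}\rho)$, where
$$t_k=\frac{2\pi k}{W},\qquad \sigma_{k,b}=e^{iHt_k}|b\rangle\langle b|e^{-iHt_k}.$$
We write $\|\cdot\|_1$, $\|\cdot\|_2$, and $\|\cdot\|$ for the trace, Hilbert–Schmidt, and operator norms.

**Theorem 1.** *There is a universal constant $C$ with the following property. Fix an $(L,\kappa)$-spread spectrum with $L\le d^{1/8}$, and draw $V$ once from the Haar measure. With probability at least $1-e^{-\sqrt d}$, every observable $O$ has an estimator $f_O(k,b)$, with values in an interval of length $8\|O\|_2$, such that*
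$$\big|\mathbb E_{k,b}\,f_O(k,b)-\mathrm{Tr}(O\rho)\big|\le C\sqrt{\kappa/L}\;\|O\|_2\qquad\text{for every state }\rho. \tag{1}$$

The proof is in Appendix B. Its core is the inequality
$$\|\Delta\|_2\le4\|\Delta\|_H+C\sqrt{\kappa/L}\,\|\Delta\|_1,\qquad \|\Delta\|_H:=\frac1L\sum_{k,b}\Big|\mathrm{Tr}(\sigma_{k,b}\Delta)-\frac{\mathrm{Tr}\,\Delta}{d}\Big|, \tag{2}$$
for all Hermitian $\Delta$. Although the measurement is far from tomographically complete, the operators it misses have small Hilbert–Schmidt norm relative to their trace norm.

The estimator is found from the semidefinite program
$$\text{minimize }\ \Big\|O-\frac1L\sum_{k,b}f(k,b)\,\sigma_{k,b}\Big\|\quad\text{subject to}\quad\max f-\min f\le8\|O\|_2. \tag{3}$$
For any $H$, its value is the worst-case bias of its solution, so the guarantee can be checked in each instance. Like the post-processing of Ref. [4], it takes time polynomial in $d$. Choosing estimators by convex optimization is an established idea [14]. The content of Theorem 1 is the bound on the optimum.

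**Performance guarantee.** Because the estimator is bounded, sample means suffice.

**Theorem 2.** *Let $H$ satisfy the conclusion of Theorem 1 with $L\ge4C^2\kappa B/\epsilon^2$. For any state and any $M$ observables with $\mathrm{Tr}\,O_i^2\le B$, the sample means of the $f_{O_i}$ over*
$$K=\big\lceil128\,B\,\epsilon^{-2}\ln(2M/\delta)\big\rceil$$
*rounds are all $\epsilon$-accurate with probability at least $1-\delta$. Every evolution time is below $2\pi L/W$.*

Indeed, each bias is at most $\epsilon/2$. By Hoeffding's inequality, each sample mean deviates from its expectation by more than $\epsilon/2$ with probability at most $2e^{-K\epsilon^2/(128B)}$. A union bound finishes the proof.

Consider the Gaussian unitary ensemble with limiting spectrum $[-2,2]$. Its eigenbasis is Haar distributed and independent of its spectrum. With probability tending to one, the spectrum lies in $[-3,3]$ and its counting function is uniformly within $\sqrt d$ of the semicircle prediction [15]. The semicircle density is at most $1/\pi$, so we may take $W=6$ and $\kappa=2$ for every $L\le d^{1/8}$. Evolution times $\mathcal O(B/\epsilon^2)$ therefore suffice.

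No Hamiltonian does better, even if the observable is known in advance.

**Theorem 3.** *Let $H$ be any Hamiltonian with spectrum in an interval of length $W$. Let $B$ be a positive integer, $0<\epsilon\le1/8$, and $B/\epsilon^2\le d$. Suppose that for each rank-$B$ projector $O$, some protocol estimates $\mathrm{Tr}(O\rho)$ within $\epsilon$, with probability at least $2/3$, for every $\rho$. Suppose it uses $K$ copies, each evolved for a possibly adaptive time in $[0,T]$ and measured in the computational basis. Then*
$$eWT+\log_2K+3\ge\frac{B}{16\epsilon^2}. \tag{4}$$
*If all these protocols use a common set of $L$ times, then also $L\ge B/(16\epsilon^2)$.*

Thus $WT=\Theta(B/\epsilon^2)$ is optimal in the range of Theorem 2, unless one spends exponentially many copies in $B/\epsilon^2$.

Theorem 3 also shows that bias is necessary. Suppose all fidelities have unbiased estimators with variance at most $v$. For $d\ge64$, take $B=1$, $\epsilon=d^{-1/2}$, and $K=\lceil3vd\rceil$. Chebyshev's inequality and Eq. (4) force $WT=\Omega(d)$ or $v=2^{\Omega(d)}$. This includes the finite-time unbiased variant in Ref. [4].

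Unlimited time does not repair the original estimator. Recall that $\|O\|_{\rm HShadow}^2$ is its second moment, maximized over states, for perfectly random eigenphases [4].

**Proposition 1.** *Let $V$ be Haar random, and let $O=V|1\rangle\langle1|V^\dagger$ project onto an eigenstate of $H$. With probability at least $1-\delta$,*
$$\|O\|_{\rm HShadow}^2\ge c\,\delta\,d^{1/4},$$
*where $c>0$ is universal.*

For this observable our estimator has variance at most $16$. Proposition 1 is proved in Appendix C, and Theorem 3 in Appendix D.

**Applications.** Taking $B=1$, one dataset gives the fidelities with any $M$ pure states from $\mathcal O(\log M/\epsilon^2)$ copies and $WT=\mathcal O(\kappa/\epsilon^2)$. The required calibration is also independent of the dimension. An error of operator norm $\lambda$ in $H$ changes each outcome distribution by at most $\lambda T$ in total variation. It therefore adds at most $8\lambda T\|O\|_2$ to the bias.

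For low-rank tomography, the evolution time does not even depend on the accuracy.

**Corollary 1.** *Let $H$ satisfy Eq. (2) with $L\ge16C^2\kappa s$. Every state $\rho$ of rank at most $s$ can be reconstructed from $K$ rounds with $\mathbb E\|\hat\rho-\rho\|_1\le32\sqrt{sLd/K}$.*

For bounded $\kappa$, all pure states are thus learned to trace distance $\epsilon$ from $\mathcal O(d/\epsilon^2)$ copies, with $\mathcal O(1)$ bases and $WT=\mathcal O(1)$. Reference [9] obtains this copy count with polylogarithmically many Clifford bases and faster post-processing.

Finally, two natural classes of Hamiltonians cannot give a guarantee for all states and observables.

**Proposition 2.** *In each case below there are two orthogonal pure states that are hard to distinguish with success probability $2/3$, using $K$ rounds of evolution and computational basis measurement.*

*(a) If $H$ is real in the computational basis and all times lie in $[0,T]$, then $KWT\ge(d-1)/3$ is necessary.*

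*(b) Let $H$ be a sum of $m$ traceless Hermitian terms of norm at most one, where each support meets at most $g$ others. Suppose its diagonal part $H_{\rm d}$ obeys $\mathrm{Tr}(H_{\rm d}^2)/d\ge am$ with $a>0$. Then $K\ge e^{cm}/3$ is necessary at any evolution times, where $c>0$ depends only on $a$ and $g$.*

The proof is in Appendix D. Part (a) covers the Rydberg Hamiltonian of Ref. [4], because a diagonal unitary removes its laser phase. This worst-case statement is compatible with the few-qubit demonstrations given there.

**Discussion.** A single generic Hamiltonian matches the sample complexity of Clifford shadows after a time set by the observables and the accuracy, and this time is optimal.

The result has limits. The Hamiltonians in Theorem 1 are nonlocal, and Proposition 2 shows that its conclusion fails for broad classes of local ones. The constant $C$ obtained from the proof is very large. The condition $L\le d^{1/8}$ covers every subexponential value of $B/\epsilon^2$, but it excludes observables of exponentially large Hilbert–Schmidt norm, such as Pauli strings. It remains open whether the range extends to $L$ of order $d$, and whether a local Hamiltonian outside both classes of Proposition 2 can satisfy Eq. (2).

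## Appendix A: Preliminary

A *Gaussian matrix* means a $d\times N$ matrix with independent circular complex Gaussian entries of variance $1/d$. We write $\mathrm{KL}$ for relative entropy and use four standard facts.

**(F1)** For $N\le d$, a Gaussian matrix factors as $QR$. Here $Q$ is a Haar isometry, $R$ is upper triangular with positive diagonal, and the two are independent.

**(F2)** Let $\nu_0$ be the law of one column of a Gaussian matrix. Every law $\nu$ on $\mathbb C^d$ has a coupling $x\sim\nu$, $z\sim\nu_0$ with $\mathbb E\|x-z\|^2\le\mathrm{KL}(\nu\|\nu_0)/d$. This is Talagrand's transport inequality [13].

**(F3)** For a rank-$D$ projector $P$, a Haar unit vector $v$, and $0<s\le1$, one has $\Pr[\,|(d/D)\,v^\dagger Pv-1|>s\,]\le2e^{-cDs^2}$ with a universal $c>0$ [16].

**(F4)** A smooth real function on $\mathrm U(d)$ satisfies $\mathrm{Var}\,\varphi\le\mathcal O(1/d)\,\mathbb E\|\nabla\varphi\|_2^2$. This follows from the logarithmic Sobolev inequality of Ref. [17].

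The first lemma is a weighted form of the sequential coupling of Ref. [13].

**Lemma 1.** *Let $X$ be a random $d\times N$ matrix with columns $X_i$. Suppose that, for every $j$, its first $j$ columns have relative entropy at most $h_0+jh$ with respect to Gaussian columns. Then $X$ can be coupled to a Gaussian matrix $Z$ so that, for $\gamma_1\ge\dots\ge\gamma_N\ge0$,*
$$\sum_i\gamma_i\,\mathbb E\|X_i-Z_i\|^2\le\frac1d\Big(\gamma_1h_0+h\sum_i\gamma_i\Big).$$

*Proof.* Apply (F2) to the conditional law of $X_i$ given $X_1,\dots,X_{i-1}$, and draw $Z_i$ from that coupling using fresh randomness. Given the earlier columns of both matrices, $Z_i$ has law $\nu_0$, so $Z$ is Gaussian.

We have $\mathbb E\|X_i-Z_i\|^2\le e_i/d$, where $e_i$ is the averaged conditional relative entropy. The chain rule gives $\sum_{i\le j}e_i\le h_0+jh$. With $\gamma_{N+1}=0$,
$$\sum_i\gamma_ie_i=\sum_j(\gamma_j-\gamma_{j+1})\sum_{i\le j}e_i\le\gamma_1h_0+h\sum_i\gamma_i.\qquad\square$$

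**Lemma 2.** *If $R$ is upper triangular with positive diagonal, then $\|R-I\|\le5\|R^\dagger R-I\|_2$.*

*Proof.* Put $F=R^\dagger R-I$. If $\|F\|_2\le1/2$, then
$$\|R-I\|_2^2=\mathrm{Tr}F-2\sum_i(R_{ii}-1)\le\mathrm{Tr}F-\ln\det(I+F)\le\|F\|_2^2.$$
The last step uses $x-\ln(1+x)\le x^2$ for $x\ge-1/2$. Otherwise, $\|R-I\|\le1+\sqrt{1+\|F\|_2}\le5\|F\|_2$. $\square$

## Appendix B: Short-Time Shadow Map

Let $c_0>0$ be a small universal constant, and set
$$r=\lfloor c_0L/\kappa\rfloor,\qquad D=\lfloor\kappa d/L\rfloor,\qquad C=6\sqrt{2/c_0},\qquad C_0=e^{4\pi}.$$
If $r=0$, Eq. (2) follows from $\|\Delta\|_2\le\|\Delta\|_1$. So assume $r\ge1$. Since $\kappa\ge1$, we then have $d\ge c_0^{-8}$ and $d/(2L)\le D\le d$.

We work in the energy eigenbasis, where the evolution is $\Lambda_k=\mathrm{diag}(e^{-iE_jt_k})$. For $a=0,\dots,L-1$, let $\Pi_a$ project onto the $a$-th window. Fix a projector $P_a\ge\Pi_a$ of rank exactly $D$. None of these objects depends on $V$.

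### 1. Orbits of Low-Rank Operators

A *shape* $\theta$ consists of:

- an integer $N\le L^2r$ and labels $a_1,\dots,a_N\in\{0,\dots,L-1\}$;
- isometries $S_0,\dots,S_{L-1}$ of size $N\times r$;
- a Hermitian $r\times r$ matrix $A$ with $\|A\|_2=1$.

We require that there be weights $\gamma_i$ with
$$\frac1L\sum_kS_kS_k^\dagger\le\mathrm{diag}(\gamma_1,\dots,\gamma_N),\qquad0\le\gamma_i\le C_0,\qquad\sum_i\gamma_i\le C_0r. \tag{B1}$$
Put $G_k=S_kAS_k^\dagger$. A $d\times N$ isometry $U$ is *compatible* with $\theta$ if its $i$-th column $u_i$ lies in the range of $P_{a_i}$. Our choice of parameters gives
$$\frac{rD}{d}\le c_0,\qquad\frac{rN^2}{D}\le\frac{2L^5r^3}{d}\le2c_0^3. \tag{B2}$$
In particular $N\le D$.

**Lemma 3.** *For every Hermitian $\Delta$ of rank at most $r$ with $\|\Delta\|_2=1$, there are a shape and a compatible $U$ such that $\Lambda_k\Delta\Lambda_k^\dagger=UG_kU^\dagger$ for all $k$.*

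*Proof.* Write $\Delta=\Psi A\Psi^\dagger$ with $\Psi$ a $d\times r$ isometry. Shift the spectral interval to $[0,W]$. A level in window $a$ then has energy $E_j=(W/L)(a+\vartheta_j)$ with $\vartheta_j\in[0,1]$. Hence
$$\Lambda_k=\Omega^ke^{-2\pi i(k/L)\Theta},\qquad\Omega=\sum_ae^{-2\pi ia/L}\Pi_a,\qquad\Theta=\mathrm{diag}(\vartheta_j).$$
In the Taylor series of the exponential, the coefficient of $\Theta^p$ has modulus at most $w_p=(2\pi)^p/p!$, and $\sum_pw_p=e^{2\pi}$. The Cauchy–Schwarz inequality gives
$$\Lambda_k\Psi\Psi^\dagger\Lambda_k^\dagger\le e^{2\pi}\sum_pw_p\,\Omega^k\Theta^p\Psi\Psi^\dagger\Theta^p\Omega^{-k}.$$
Averaging over $k$ removes the blocks between different windows:
$$\frac1L\sum_k\Lambda_k\Psi\Psi^\dagger\Lambda_k^\dagger\le\Gamma:=e^{2\pi}\sum_pw_p\sum_a\Pi_a\Theta^p\Psi\Psi^\dagger\Theta^p\Pi_a. \tag{B3}$$
The operator $\Gamma$ commutes with every $\Pi_a$. It satisfies $\|\Gamma\|\le C_0$ and $\mathrm{Tr}\,\Gamma\le C_0r$.

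Let $\mathcal U$ be the span of the columns of all the matrices $\Pi_a\Lambda_k\Psi$. Its dimension $N$ is at most $L^2r$, and every $\Pi_a$ preserves it. The compression of $\Gamma$ to $\mathcal U$ therefore has an orthonormal eigenbasis $u_1,\dots,u_N$ in which each $u_i$ lies in a single window $a_i$. Let $\gamma_i$ be the eigenvalues, and put $S_k=U^\dagger\Lambda_k\Psi$. Then $US_k=\Lambda_k\Psi$, each $S_k$ is an isometry, and Eq. (B3) gives Eq. (B1). $\square$

### 2. Analysis of a Fixed Shape

For a $d\times N$ matrix $X$, define
$$\Phi_\theta(X)=\frac1L\sum_{k,b}\Big|(XG_kX^\dagger)_{bb}-\frac{\mathrm{Tr}A}{d}\Big|.$$
In the setting of Lemma 3, $\|V\Delta V^\dagger\|_H=\Phi_\theta(VU)$.

For a Gaussian matrix $Z$, put $\mu_\theta=\mathbb E\,\Phi_\theta(Z)$. Then $\mu_\theta=\mathbb E|q|$ with $q=\sum_j\lambda_j(\tau_j-1)$, where the $\lambda_j$ are the eigenvalues of $A$ and the $\tau_j$ are independent unit exponentials. We have $\mathbb Eq^2=1$ and $\mathbb Eq^4=3+6\sum_j\lambda_j^4\le9$. Hölder's inequality gives
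$$1/3\le\mu_\theta\le1. \tag{B4}$$

Let $\mathcal G$ be the event that $|(d/D)\langle b|VP_aV^\dagger|b\rangle-1|\le r^{-1/2}$ for all $a$ and $b$. Since $D/r\ge d^{3/4}$, fact (F3) gives
$$\Pr[\mathcal G^c]\le2d^2e^{-cd^{3/4}}. \tag{B5}$$

**Lemma 4.** *There is a universal $c_1>0$ such that the following holds for all sufficiently small $c_0$ and every shape $\theta$. The probability that $\mathcal G$ occurs and some compatible $U$ has $|\Phi_\theta(VU)-\mu_\theta|>1/25$ is at most $2e^{-c_1d}$.*

*Proof.* Drop the subscript $\theta$, and order the indices so that the $\gamma_i$ decrease. Split the event according to the sign of the deviation. Let $\mathcal E$ be either part, and suppose it has probability $p>0$.

From now on, $V$ is conditioned on $\mathcal E$, and $U=U(V)$ is a witness of the deviation. Taking the first witness in a countable dense set makes this choice measurable. Then
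$$|\mathbb E\,\Phi(VU)-\mu|\ge1/25. \tag{B6}$$

*Step 1: smoothing.* Put $\eta=10^{-3}$. Let $Y$ have columns
$$y_i=\sqrt{1-\eta^2}\,u_i+\eta g_i,$$
where the $g_i$ are complex Gaussian vectors with covariance $P_{a_i}/D$, independent of each other and of $V$.

Fix $V$. Row $b$ of $VY$ is $\sqrt{1-\eta^2}\,x_b+\eta w_b$, where $x_b$ is row $b$ of $VU$. The entries of $w_b$ are independent centered Gaussians. On $\mathcal G$, their variances lie within $r^{-1/2}/d$ of $1/d$. For $q_k(x)=xG_kx^\dagger-\mathrm{Tr}A/d$,
$$q_k\big(\sqrt{1-\eta^2}\,x_b+\eta w_b\big)-(1-\eta^2)q_k(x_b)=2\eta\sqrt{1-\eta^2}\,\mathrm{Re}(x_bG_kw_b^\dagger)+\eta^2q_k(w_b).$$
For the first term,
$$\sum_b\mathbb E|x_bG_kw_b^\dagger|\le\sqrt{2/d}\sum_b\|x_bG_k\|\le\sqrt2\,\|VUG_k\|_2=\sqrt2.$$
For the second term, the mean of $q_k(w_b)$ has modulus at most $r^{-1/2}\|G_k\|_1/d\le1/d$, and its variance is at most $4/d^2$. So $\sum_b\mathbb E|q_k(w_b)|\le3$. Averaging over $k$ and $V$ gives
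$$\big|\mathbb E\,\Phi(VY)-(1-\eta^2)\,\mathbb E\,\Phi(VU)\big|\le6\eta. \tag{B7}$$

*Step 2: relative entropy.* Consider a reference law in which $V$ is unconditioned and $y_i=\eta g_i$. Conditioning on $\mathcal E$ costs relative entropy $\ln(1/p)$. Given $V$, shifting the mean of $y_i$ costs at most $D/\eta^2$, because $u_i$ lies in the range of $P_{a_i}$. The relative entropy of $(V,y_1,\dots,y_j)$ with respect to the reference law is therefore at most
$$\ln(1/p)+jD/\eta^2. \tag{B8}$$

Since $N\le D$, the matrix $Y$ has full column rank almost surely under both laws. Let $Y=QR_Y$ be its Gram–Schmidt factorization. Let $R$ be the triangular factor of an independent Gaussian matrix $Z'$, and set $X=VQR$.

The first $j$ columns of $X$ depend only on $V$, $y_1,\dots,y_j$, and $R$. Under the reference law, $VQ$ is a Haar isometry independent of $R$, so $X$ is Gaussian by (F1). By data processing, Eq. (B8) also bounds the relative entropy of the first $j$ columns of $X$ with respect to Gaussian columns. Lemma 1 and Eq. (B1) now give a Gaussian matrix $Z$ with
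$$\frac1L\sum_k\mathbb E\|(X-Z)S_k\|_2^2\le\sum_i\gamma_i\,\mathbb E\|X_i-Z_i\|^2\le\frac{C_0}{d}\Big(\ln\frac1p+\frac{rD}{\eta^2}\Big). \tag{B9}$$

*Step 3: comparing $VY$ with $X$.* The $(i,j)$ entry of $Y^\dagger Y-I$ is
$$\eta\sqrt{1-\eta^2}\,(u_i^\dagger g_j+g_i^\dagger u_j)+\eta^2(g_i^\dagger g_j-\delta_{ij}).$$
Each of its three terms has mean square at most $1/D$, so $\mathbb E\|Y^\dagger Y-I\|_2^2\le9N^2/D$. Also $\mathbb E\|Z'^\dagger Z'-I\|_2^2=N^2/d$. Since $VY-X=VQ(R_Y-R)$, Lemma 2 yields
$$\mathbb E\|(VY-X)S_k\|_2^2\le r\,\mathbb E\|R_Y-R\|^2\le500\,rN^2/D.$$
Combining this with Eqs. (B2) and (B9),
$$\xi^2:=\frac1L\sum_k\mathbb E\|(VY-Z)S_k\|_2^2\le\frac{2C_0\ln(1/p)}{d}+\frac{2C_0c_0}{\eta^2}+2000\,c_0^3. \tag{B10}$$

*Step 4: conclusion.* The $\ell_1$ norm of the diagonal of a matrix is at most its trace norm. Hölder's inequality and $\|A\|\le1$ therefore give
$$|\Phi(VY)-\Phi(Z)|\le\frac1L\sum_k\|(VY-Z)S_k\|_2\,\big(2\|ZS_kA\|_2+\|(VY-Z)S_k\|_2\big).$$
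As $\mathbb E\|ZS_kA\|_2^2=1$, the right side has expectation at most $2\xi+\xi^2$. Together with Eqs. (B4), (B6), and (B7), this gives
$$\frac{1-\eta^2}{25}\le7\eta+2\xi+\xi^2,$$
which forces $\xi^2>10^{-4}$. For small $c_0$, the last two terms of Eq. (B10) total less than $10^{-4}/2$. Hence $\ln(1/p)\ge c_1d$ with $c_1=10^{-4}/(4C_0)$. $\square$

### 3. Proof of Theorem 1

*All shapes.* For shapes with the same $N$ and the same labels, use the distance $\max\{\|A-A'\|_2,\ \max_k\|S_k-S_k'\|\}$. Choose a maximal $\zeta$-separated set in each such class, with $\zeta=1/(100\sqrt r)$. By the volume bound, it has at most $(3/\zeta)^{2LNr+r^2}$ elements. The logarithm of the total number of chosen shapes is at most
$$\ln(L^2r)+L^2r\ln L+3L^3r^2\ln(300\sqrt r)\le20L^3r^3\le20c_0^3d.$$
This is below $c_1d/2$ for small $c_0$. By Lemma 4 and Eq. (B5), the bound $|\Phi_{\theta'}(VU)-\mu_{\theta'}|\le1/25$ holds for all chosen shapes $\theta'$ and all compatible $U$, except with probability
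$$2e^{-c_1d/2}+2d^2e^{-cd^{3/4}}\le e^{-\sqrt d}.$$
The last inequality holds for small $c_0$ because $d\ge c_0^{-8}$.

Every shape $\theta$ is within $\zeta$ of a chosen $\theta'$ with the same compatible isometries. For these,
$$|\Phi_\theta(VU)-\Phi_{\theta'}(VU)|\le\max_k\|G_k-G_k'\|_1+|\mathrm{Tr}(A-A')|\le4\zeta\sqrt r=\frac1{25}.$$
Conjugation by $V$ preserves rank and norm. Lemma 3 and Eq. (B4) therefore give
$$\tfrac14\|\Delta\|_2\le\|\Delta\|_H\le\tfrac54\|\Delta\|_2\qquad\text{for all Hermitian }\Delta\text{ of rank at most }r. \tag{B11}$$

*Arbitrary rank.* We use the standard block decomposition of compressed sensing. Sort the eigenvalues of a Hermitian $\Delta$ by decreasing modulus, and group them into blocks of $r$ to write $\Delta=\Delta_0+\Delta_1+\cdots$. Then $\|\Delta_j\|_2\le\|\Delta_{j-1}\|_1/\sqrt r$, so $\sum_{j\ge1}\|\Delta_j\|_2\le\|\Delta\|_1/\sqrt r$. By Eq. (B11) and the triangle inequality,
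$$\|\Delta\|_2\le4\|\Delta_0\|_H+\sum_{j\ge1}\|\Delta_j\|_2\le4\|\Delta\|_H+6\sum_{j\ge1}\|\Delta_j\|_2\le4\|\Delta\|_H+\frac{6\|\Delta\|_1}{\sqrt r}.$$
Since $r\ge c_0L/(2\kappa)$, this proves Eq. (2).

*The estimator.* Consider the compact convex set of Hermitian operators
$$\frac1L\sum_{k,b}\phi(k,b)\Big(\sigma_{k,b}-\frac Id\Big)+O',\qquad|\phi|\le4,\quad\|O'\|\le C\sqrt{\kappa/L}.$$
Its support function is the right side of the inequality in Eq. (2), so it contains the Hilbert–Schmidt unit ball. Write $O/\|O\|_2$ in this form, and set $f_O=\|O\|_2(\phi-\bar\phi)$, where $\bar\phi$ is the uniform average of $\phi$. The values of $f_O$ lie in an interval of length $8\|O\|_2$. Since $\sum_b\sigma_{k,b}=I$,
$$\frac1L\sum_{k,b}f_O(k,b)\,\sigma_{k,b}=O-\|O\|_2\,O'.$$
Taking the trace against $\rho$ gives Eq. (1). $\square$

### 4. Proof of Corollary 1

Let $\hat\rho$ be a state whose predicted distribution of $(k,b)$ is closest in $\ell_1$ to the empirical one, and put $\Delta=\hat\rho-\rho$. An empirical distribution on $Ld$ points has expected $\ell_1$ error at most $\sqrt{Ld/K}$. Hence $\mathbb E\|\Delta\|_H\le2\sqrt{Ld/K}$.

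The operator $\Delta$ is traceless and has at most $s$ negative eigenvalues, so $\|\Delta\|_1\le2\sqrt s\,\|\Delta\|_2$. The last term of the inequality in Eq. (2) is then at most $\|\Delta\|_2/2$. It follows that $\|\Delta\|_1\le16\sqrt s\,\|\Delta\|_H$. $\square$

## Appendix C: Variance Analysis of the Unbiased Estimator

*Proof of Proposition 1.* Let $P$ be the matrix with entries $|V_{bj}|^2$ and columns $p_j$. Its determinant is real analytic on $\mathrm U(d)$ and nonzero at the identity, so $P$ is almost surely invertible. For our observable, the estimator in Theorem 1 of Ref. [4] is
$$f(b)=\big((P^TP)^{-1}P^T\big)_{1b}=(P^{-1})_{1b}.$$
The maximally mixed state gives $\|O\|_{\rm HShadow}^2\ge\|f\|^2/d$.

Put $m=\lceil\sqrt d\,\rceil$. Let $\Pi$ be the rank-$m$ projector onto the orthogonal complement of $p_{m+1},\dots,p_d$. Since $\langle f,p_j\rangle=\delta_{1j}$, we have $\Pi f=f$ and
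$$1=\langle f,p_1-p_2\rangle\le\|f\|\,\|\Pi(p_1-p_2)\|. \tag{C1}$$

Rotate the first $m$ columns of $V$ by an independent Haar unitary on $\mathbb C^m$. This changes neither $\Pi$ nor the law of $V$. It replaces $p_1-p_2$ by the vector $x$ with entries $(VAV^\dagger)_{bb}$, where $A$ is the corresponding rotation of $\mathrm{diag}(1,-1,0,\dots,0)$. Let $x'$ and $A'$ come from a second independent rotation. The Cauchy–Schwarz inequality gives
$$\mathbb E\|\Pi(p_1-p_2)\|^2=\mathbb E_V\mathrm{Tr}\big(\Pi\,\mathbb E_A\,xx^T\big)\le\sqrt m\,\big(\mathbb E\langle x,x'\rangle^2\big)^{1/2}. \tag{C2}$$

Fix $A$ and $A'$. The function $\varphi(V)=\langle x,x'\rangle$ has Haar mean $\mathrm{Tr}(AA')/(d+1)$. Its Euclidean gradient is $2\,\mathrm{diag}(x')VA+2\,\mathrm{diag}(x)VA'$, and
$$\|\mathrm{diag}(x')VA\|_2^2=\sum_b(x_b')^2\,(VA^2V^\dagger)_{bb}.$$
Each of the three factors in a summand is bounded by a sum of two terms $|\langle b|V|v\rangle|^2$ with fixed unit vectors $v$. Since $\mathbb E|\langle b|V|v\rangle|^6\le6/d^3$, Hölder's inequality bounds the expected squared gradient by $\mathcal O(d^{-2})$. Fact (F4) then gives $\mathrm{Var}\,\varphi=\mathcal O(d^{-3})$.

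Moreover, $\mathbb E[\mathrm{Tr}(AA')]^2=4/(m^2-1)$. Hence $\mathbb E\langle x,x'\rangle^2=\mathcal O(d^{-3})$, and the right side of Eq. (C2) is $\mathcal O(d^{-5/4})$. By Markov's inequality and Eq. (C1), $\|f\|^2\ge c\,\delta\,d^{5/4}$ with probability at least $1-\delta$. $\square$

## Appendix D: Detection Capability

Suppose the outcome distributions of two states differ by at most $\tau$ in total variation at every allowed time. Coupling the rounds one at a time shows that their $K$-round records differ by at most $K\tau$, even with adaptive times. Distinguishing the states with success probability $2/3$ therefore requires $K\tau\ge1/3$.

### 1. Limited Evolution Time

The next lemma is a width bound of the type known for Schatten classes [18]. We need a version for projectors.

**Lemma 5.** *Let $B$ and $\epsilon$ be as in Theorem 3. Let $\mathcal S$ be a real space of Hermitian operators that contains $I$ and has dimension at most $md$, where $m<B/(16\epsilon^2)$. Then there are a rank-$B$ projector $O$ and states $\rho_\pm$ with $\rho_+-\rho_-\perp\mathcal S$ and $\mathrm{Tr}[O(\rho_+-\rho_-)]>2\epsilon$.*

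*Proof.* For a Haar random rank-$B$ projector $O$, the operator $O_0=O-BI/d$ is isotropic in the $(d^2-1)$-dimensional space of traceless Hermitian operators. Let $O_\parallel$ be its orthogonal projection onto $\mathcal S$. By averaging, some $O$ satisfies
$$\|O_\parallel\|_2^2\le\frac{md-1}{d^2-1}\|O_0\|_2^2\le\frac md\|O_0\|_2^2.$$
The operator $\Delta=O_0-O_\parallel$ is orthogonal to $\mathcal S$, and hence traceless. Since $B\le d/64$ and $m<d/16$,
$$\mathrm{Tr}(O\Delta)=\|\Delta\|_2^2\ge B\Big(1-\frac Bd\Big)\Big(1-\frac md\Big)\ge\frac B2,$$
$$\|\Delta\|_1\le\|O_0\|_1+\sqrt d\,\|O_\parallel\|_2\le2B+\sqrt{mB}.$$
Let $\rho_\pm$ be the normalized positive and negative parts of $\Delta$. Then $\rho_+-\rho_-=2\Delta/\|\Delta\|_1$, and the gap is at least $(2+\sqrt{m/B})^{-1}>2\epsilon$. $\square$

*Proof of Theorem 3.* Put $m=\lceil eWT+\log_2(4K)\rceil$. Let $\mathcal S$ be spanned by the derivatives of orders $0,\dots,m-1$ of $e^{iHt}|b\rangle\langle b|e^{-iHt}$ at $t=T/2$, for all $b$. If Eq. (4) fails, Lemma 5 applies.

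For the resulting states, the first $m$ Taylor coefficients of the difference of the outcome distributions vanish. Also $\|[H,\Delta]\|_1\le W\|\Delta\|_1$ for every $\Delta$. Taylor's theorem bounds the total variation distance throughout $[0,T]$ by
$$\frac{(WT/2)^m}{m!}\le\Big(\frac{eWT}{2m}\Big)^m\le2^{-m}\le\frac1{4K}.$$
An $\epsilon$-accurate estimate of $\mathrm{Tr}(O\rho)$ would distinguish the two states, a contradiction.

For the last claim, let $\mathcal S$ be spanned by the $Ld$ measured projectors. If $L<B/(16\epsilon^2)$, the states from Lemma 5 have identical outcome distributions. $\square$

### 2. Real Hamiltonians

*Proof of Proposition 2(a).* There are real orthonormal eigenvectors $v$ and $v'$ whose energies differ by some $\omega\le W/(d-1)$. The states $(v\pm iv')/\sqrt2$ are orthogonal. Their probabilities for outcome $b$ at time $t$ differ in modulus by $2|v_bv_b'\sin\omega t|$. Their total variation distance is therefore at most $\omega T\le WT/(d-1)$. $\square$

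### 3. Local Hamiltonians

*Proof of Proposition 2(b).* For distinct eigenvectors $v_j$ and $v_l$, the states $(v_j\pm v_l)/\sqrt2$ are orthogonal. At every time, their total variation distance is at most
$$\tau_{jl}=\sum_b|V_{bj}||V_{bl}|.$$
Since $\tau_{jj}=1$, it suffices to find any pair with $\tau_{jl}\le e^{-cm}$.

Define $Z(x,y)=\mathrm{Tr}(e^{xH}e^{yH_{\rm d}})/d$. The diagonal part of each term of $H$ has norm at most one and acts within the same support. Expand both exponentials. Let $w(J)$ collect the contributions in which exactly the terms with labels in $J$ occur. Then $|w(J)|\le(e^{|x|+|y|}-1)^{|J|}$, and $w$ factorizes over the connected components of $J$ in the overlap graph of the terms.

The Kotecký–Preiss criterion [19] states that $Z\ne0$ if, for every connected $J$,
$$\sum_{J'}|w(J')|\,e^{|J'|}\le|J|,$$
where the sum runs over connected sets $J'$ that meet or neighbor $J$. Taking $g\ge1$, at most $(eg)^\ell$ connected sets of size $\ell$ contain a given label. So the criterion holds for all complex $x,y$ with $|x|+|y|\le z_0$, where $z_0>0$ depends only on $g$.

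In this region, $\ln Z$ is analytic, vanishes at the origin, and has real part at most $mz_0$. The Borel–Carathéodory inequality bounds its Taylor coefficients. Put $\alpha=\mathrm{Tr}(H^2)/d$ and $\beta=\mathrm{Tr}(H_{\rm d}^2)/d=\mathrm{Tr}(HH_{\rm d})/d$. For $|x|+|y|\le z_0/2$,
$$\ln Z(x,y)=\tfrac12\big(\alpha x^2+2\beta xy+\beta y^2\big)+\mathcal O_g\big(m(|x|+|y|)^3\big).$$

Now draw $j$ with probability proportional to $e^{xE_j}$, and draw $l$ independently and uniformly. Put $\nu_b=\langle b|e^{xH}|b\rangle/\mathrm{Tr}\,e^{xH}$. Jensen's inequality and the Cauchy–Schwarz inequality give
$$\mathbb E\,\tau_{jl}\le\sum_b\sqrt{\frac{\nu_b}d}\le\Big(\sum_b\nu_be^{-xH_{bb}/2}\Big)^{1/2}\Big(\frac1d\sum_be^{xH_{bb}/2}\Big)^{1/2}=\Big(\frac{Z(x,-x/2)\,Z(0,x/2)}{Z(x,0)}\Big)^{1/2}.$$
The logarithm of the right side is $-\beta x^2/8+\mathcal O_g(mx^3)$. Since $\beta\ge am$, a small $x>0$ depending only on $a$ and $g$ makes it at most $-cm$. Some pair $(j,l)$ therefore has $\tau_{jl}\le e^{-cm}$. $\square$
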